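\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\on}{\operatorname}

\title{Anticoncentration versus the Number of Independent Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $w_1,\dots,w_n$ be vectors of rank $d$ in a rational vector space, and let $\mc I$ be the number of their linearly independent subfamilies. We prove that, for every $\tau$,
\[\#\Big\{\vec\xi\in\{0,1\}^n:\sum_i\xi_iw_i=\tau\Big\}\le\frac{2^n}{\sqrt{1.04^{d}\,\mc I}}.\]
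The exponent $1/2$ is optimal, and no factor is lost as the dimension grows. Jain, Sah, and Sawhney conjectured that the number of distinct subset sums is at most the inverse square of the concentration probability. We deduce this conjecture, with the exact exponent, for all integer weight matrices whose subdeterminants are at most $1.04^d$. This class contains their extremal example and every totally unimodular system. We do not settle the conjecture for arbitrary weights.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}
Let $V$ be a vector space over $\mb Q$, such as $\mb R$ or $\mb R^k$, and let $\vec w=(w_1,\dots,w_n)\in V^n$. Let $\xi_1,\dots,\xi_n$ be independent and uniform on $\{0,1\}$. The concentration probability and the range of $\vec w$ are
\[\rho(\vec w)=\max_{\tau\in V}\mb P[\xi_1w_1+\dots+\xi_nw_n=\tau],\qquad \mc R(\vec w)=\Big\{\sum_{i\in S}w_i:S\subseteq[n]\Big\}.\]
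While designing an algorithm for bin packing, Nederlof, Pawlewicz, Swennenhuis, and W\k{e}grzycki \cite{NPSW} discovered that $\rho(\vec w)\ge2^{-\epsilon n}$ forces $|\mc R(\vec w)|\le2^{\delta(\epsilon)n}$, where $\delta(\epsilon)\to0$ as $\epsilon\to0$. Jain, Sah, and Sawhney \cite{JSS} proved that one can take $\delta(\epsilon)=O(\sqrt\epsilon)$, and conjectured that one can take $\delta(\epsilon)=2\epsilon$. Li \cite{Li} recently obtained $\delta(\epsilon)=O(\epsilon\log(1/\epsilon))$. Both $\rho$ and $|\mc R|$ are multiplicative under direct sums and unchanged by appending zeros, so the conjecture can be stated as follows (see also \cite[Conjecture~1.1]{Li}).

\begin{conjecture}[Jain, Sah, and Sawhney]\label{conj:JSS}
Every $\vec w\in\mb R^n$ satisfies $|\mc R(\vec w)|\le\rho(\vec w)^{-2}$.
\end{conjecture}

The example in \cite{JSS} showing that the exponent cannot be lowered is, in effect, a list of $d$ independent vectors, each repeated $k$ times. It has $|\mc R(\vec w)|=(k+1)^d$, while $\rho(\vec w)^{-2/d}\sim\pi k/2$ as $k\to\infty$. In this example the size of the range is accounted for by linear independence alone. To make this precise, let
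\[\mc I(\vec w)=\#\{I\subseteq[n]:(w_i)_{i\in I}\text{ is linearly independent over }\mb Q\},\]
where the empty set is counted. We always have
\begin{equation}\label{eqn:range-lower}
|\mc R(\vec w)|\ge\mc I(\vec w),
\end{equation}
and equality holds in the example. Conjecture~\ref{conj:JSS} therefore predicts a Littlewood--Offord inequality in all dimensions, namely $\rho(\vec w)\le\mc I(\vec w)^{-1/2}$. We prove this inequality for all weights, with an exponential factor to spare.

\begin{theorem}\label{thm:main}
Let $V$ be a vector space over $\mb Q$, and let $\vec w\in V^n$ span a subspace of dimension $d$. Then
\[\rho(\vec w)\le\big(1.04^{d}\,\mc I(\vec w)\big)^{-1/2}.\]
\end{theorem}

For $n$ nonzero weights we have $\mc I(\vec w)\ge n+1$, so Theorem~\ref{thm:main} contains the $O(n^{-1/2})$ bound of Erd\H os \cite{Erdos}. The constant $1.04$ cannot be replaced by anything larger than $4/3$, because the example above with $k=2$ has $\rho=2^{-d}$ and $\mc I=3^d$. What matters for Conjecture~\ref{conj:JSS} is that the constant is at least $1$. Indeed, $\log(1/\rho)$ may be comparable to $d$, and then a loss of $C^d$ changes the exponent.

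The closest earlier inequalities are those of Hal\'asz \cite{Halasz} and of Ferber, Jain, and Zhao \cite{FJZ}. The latter gives $\rho(\vec w)\le\big(2^{-\ell}\binom{\ell}{\ell/2}\big)^d$ when $\vec w$ contains $\ell$ disjoint bases and $\ell$ is even. This is exact for a repeated basis, but it does not count the bases which overlap. For the $\binom N2$ vectors $e_i-e_j$ with $i<j$, for instance, it gives only $\rho^2\,\mc I\le(4/\pi+o(1))^N$.

The proof of Theorem~\ref{thm:main} is given in Section~\ref{sec:proof}, and the remaining statements in this introduction are proved in Section~\ref{sec:applications}.

\subsection{Application to the number of subset sums}\label{sub:subset-sums}
Call a matrix $W\in\mb Z^{d\times n}$ of rank $d$ a \emph{model} of $\vec w$ if, for all $\vec x,\vec y\in\{0,1\}^n$,
\[\sum_ix_iw_i=\sum_iy_iw_i\iff W\vec x=W\vec y.\]
Every $\vec w$ has a model, obtained by writing the $w_i$ in a basis of the group they generate. Let $\Delta(W)$ be the largest absolute value of a $d\times d$ minor of $W$.

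\begin{corollary}\label{cor:subset-sums}
If $W\in\mb Z^{d\times n}$ is a model of $\vec w$, then
\[|\mc R(\vec w)|\le\frac{\Delta(W)}{1.04^{d}}\cdot\rho(\vec w)^{-2}.\]
In particular, Conjecture~\ref{conj:JSS} holds for $\vec w$ whenever $\Delta(W)\le1.04^d$.
\end{corollary}

The hypothesis places no restriction on $n$ or on the multiplicities of the weights. It holds for all \emph{unimodular} models, those with $\Delta(W)=1$. For these the bound is sharp up to a constant factor per dimension.

\begin{proposition}\label{prop:sharp}
If $\vec w$ has a unimodular model with $d$ rows, then
\[6^{-d}\le|\mc R(\vec w)|\,\rho(\vec w)^2\le1.04^{-d}.\]
\end{proposition}

Thus the example of \cite{JSS} is one of many extremal families. Along \emph{any} sequence of unimodular systems with $|\mc R|^{1/d}\to\infty$, the ratio $\log|\mc R|/\log(1/\rho)$ tends to $2$ from below.

\begin{remark}
Corollary~\ref{cor:subset-sums} falls short of the full conjecture, since it does not cover weights all of whose models have large minors. Our proof adds one weight $u$ at a time, and it works with the lines parallel to $u$. The number of new subset sums is instead the number of maximal progressions of difference $u$ in the old range. A single line may contain many such progressions, and we do not know how to control them in general.
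\end{remark}

\subsection{Application to orientations}\label{sub:orientations}
The vectors $e_v-e_u$ associated with the edges $uv$ of a graph form a unimodular system. Their independent sets are the forests of the graph, and their subset sums are, up to translation, the out-degree sequences of its orientations.

\begin{corollary}\label{cor:orientations}
Let $G$ be a connected loopless multigraph with $N$ vertices and $m$ edges, and let $F(G)$ be the number of acyclic edge sets of $G$. The number of orientations of $G$ with any prescribed out-degrees is at most
\[\frac{2^m}{\sqrt{1.04^{N-1}F(G)}}.\]
\end{corollary}

For Eulerian orientations, Isaev, McKay, and Zhang \cite{IMZ} proved a bound of this shape with spanning trees in place of forests and with a loss exponential in $N$. By Proposition~\ref{prop:sharp}, for every $G$ some out-degree sequence attains the bound of Corollary~\ref{cor:orientations} up to a factor $2.5^{N}$.

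\subsection{Notation}\label{sub:notation}
We write $[n]=\{1,\dots,n\}$, and $X_S=\sum_{i\in S}\xi_iw_i$ for $S\subseteq[n]$. All random variables with values in a vector space are finitely supported, except in the proof of Proposition~\ref{prop:sharp}. For such a variable $X$, we set
\[T(X)=\sum_x\mb P[X=x]^3,\]
the probability that three independent copies of $X$ agree. Once a nonzero vector $u\in V$ has been fixed, a bar denotes the image in $V/\mb Qu$. If $u=w_n$, the \emph{deletion} and the \emph{contraction} of $u$ are the lists
\[\vec w\setminus u=(w_1,\dots,w_{n-1}),\qquad\vec w/u=(\overline w_1,\dots,\overline w_{n-1}).\]

\subsection{Outline of the proof}\label{sub:outline}
Sorting the independent sets according to whether they contain $n$ gives, for $u=w_n\ne0$,
\begin{equation}\label{eqn:deletion-contraction}
\mc I(\vec w)=\mc I(\vec w\setminus u)+\mc I(\vec w/u).
\end{equation}
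We would like $\rho^{-2}$ to satisfy the same recursion with an inequality. It does not: the lists $(1)$ and $(1,1)$ have the same concentration probability. We therefore look for a smoother quantity which lies below $\rho^{-2}$.

The quantity $1/T$ behaves well under the recursion. By a discrete inequality of Nash type (Lemma~\ref{lem:line}), applied on every line parallel to $u$, adding $\xi u$ to $X$ multiplies $1/T(X)$ by a factor which grows with $T(X)/T(\overline X)$. This ratio compares the deletion with the contraction, as required. However, $1/T$ lies \emph{above} $\rho^{-2}$.

To reverse the comparison, we split the weights into two parts. H\"older's inequality gives
\[\rho(\vec w)^{-2}\ge T(X_S)^{-2/3}\,T(X_{[n]\setminus S})^{-1/3}\]
for every $S\subseteq[n]$. No single split serves both the deletion and the contraction, so we average the right side over a random $S$ of density $2/3$. The last weight then falls on one side or the other, and the arithmetic--geometric mean inequality combines the two possible gains into exactly the corresponding average for the contraction.

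Lemma~\ref{lem:line} is a relative of Nash's inequality \cite{Nash} and of discrete R\'enyi entropy power inequalities such as those in \cite{BMM}. Zamir and Feder \cite{ZF} proved a determinantal entropy power inequality for linear images of continuous variables, of which our recursion can be viewed as a discrete counterpart. A random splitting of the weights, followed by Cauchy--Schwarz, also appears in Li's comparison of R\'enyi entropies of positive order \cite{Li}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
The following lemma measures the effect of one additional weight. Its proof is deferred to the end of the section.

\begin{lemma}\label{lem:one-step}
Let $X$ be a random variable in $V$, let $u\in V\setminus\{0\}$, and let $\xi$ be uniform on $\{0,1\}$ and independent of $X$. Put $a=T(X)/T(\overline X)$. Then
\begin{align}
T(X+\xi u)^{-2/3}&\ge(1+1.4a)\,T(X)^{-2/3},\label{eqn:heavy}\\
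T(X+\xi u)^{-1/3}&\ge(1+0.58a)\,T(X)^{-1/3}.\label{eqn:light}
\end{align}
\end{lemma}

Let $S$ be a random subset of $[n]$ containing each index independently with probability $2/3$, and define
\[\Psi(\vec w)=\mb E_S\Big[T(X_S)^{-2/3}\,T(X_{[n]\setminus S})^{-1/3}\Big].\]
Here $T$ is computed with $S$ held fixed. The empty list has $\Psi=1$.

\begin{lemma}\label{lem:holder}
For every $\vec w\in V^n$, we have $\Psi(\vec w)\le\rho(\vec w)^{-2}$.
\end{lemma}
\begin{proof}
Fix $S$, and let $f$ and $g$ be the mass functions of the independent variables $X_S$ and $X_{[n]\setminus S}$. By H\"older's inequality and $\sum_xg(x)=1$,
\[\sum_xg(x)^{3/2}\le\Big(\sum_xg(x)^3\Big)^{1/4}\Big(\sum_xg(x)\Big)^{3/4}=T(X_{[n]\setminus S})^{1/4}.\]
A second application of H\"older's inequality shows that, for every $\tau$,
\[\mb P[X_{[n]}=\tau]=\sum_xf(x)g(\tau-x)\le\|f\|_3\|g\|_{3/2}\le T(X_S)^{1/3}\,T(X_{[n]\setminus S})^{1/6}.\]
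So each term in the average defining $\Psi(\vec w)$ is at most $\rho(\vec w)^{-2}$.
\end{proof}

With these two lemmas, the theorem follows by induction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:holder}, it is enough to show that every list $\vec w$ of rank $d$, in every rational vector space, satisfies
\begin{equation}\label{eqn:induction}
\Psi(\vec w)\ge1.04^d\,\mc I(\vec w).
\end{equation}
We induct on $n$. For $n=0$ both sides equal $1$. Let $n\ge1$ and $u=w_n$. If $u=0$, then removing $u$ changes none of $\Psi$, $\mc I$, and $d$. We may therefore assume that $u\ne0$.

For $S\subseteq[n-1]$, write $S'=[n-1]\setminus S$ and
\[\psi_S=T(X_S)^{-2/3}\,T(X_{S'})^{-1/3},\qquad a_S=\frac{T(X_S)}{T(\overline X_S)},\qquad b_S=\frac{T(X_{S'})}{T(\overline X_{S'})}.\]
Below, $\mb E$ denotes the average over a random $S\subseteq[n-1]$ of density $2/3$. By the definition of $\Psi$,
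\begin{equation}\label{eqn:minors}
\Psi(\vec w\setminus u)=\mb E[\psi_S],\qquad\Psi(\vec w/u)=\mb E\big[\psi_S\,a_S^{2/3}b_S^{1/3}\big].
\end{equation}
In the average defining $\Psi(\vec w)$, the index $n$ joins $S$ with probability $2/3$ and joins $S'$ with probability $1/3$. Applying \eqref{eqn:heavy} to $X_S$ in the first case, and \eqref{eqn:light} to $X_{S'}$ in the second, we obtain
\begin{equation}\label{eqn:gain}
\Psi(\vec w)\ge\mb E\Big[\psi_S\Big(1+\frac23\cdot1.4\,a_S+\frac13\cdot0.58\,b_S\Big)\Big].
\end{equation}

Suppose first that $u$ lies in the span of $\vec w\setminus u$. Then $\vec w\setminus u$ has rank $d$ and $\vec w/u$ has rank $d-1$. Since $1.4^2\cdot0.58=1.1368>1.04^3$, the weighted arithmetic--geometric mean inequality gives
\[\frac23\cdot1.4\,a_S+\frac13\cdot0.58\,b_S\ge(1.4\,a_S)^{2/3}(0.58\,b_S)^{1/3}\ge1.04\,a_S^{2/3}b_S^{1/3}.\]
Combining this with \eqref{eqn:gain}, \eqref{eqn:minors}, the induction hypothesis, and \eqref{eqn:deletion-contraction},
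\begin{align*}
\Psi(\vec w)&\ge\Psi(\vec w\setminus u)+1.04\,\Psi(\vec w/u)\\
&\ge1.04^d\,\mc I(\vec w\setminus u)+1.04\cdot1.04^{d-1}\,\mc I(\vec w/u)\\
&=1.04^d\,\mc I(\vec w).
\end{align*}

Suppose now that $u$ is not in the span of $\vec w\setminus u$. Then $\vec w\setminus u$ has rank $d-1$ and $\mc I(\vec w)=2\,\mc I(\vec w\setminus u)$. The quotient map is injective on the span of $\vec w\setminus u$, so $a_S=b_S=1$ for every $S$. As $1+\frac23\cdot1.4+\frac13\cdot0.58>2.08$, inequality \eqref{eqn:gain} and the induction hypothesis give
\[\Psi(\vec w)\ge2.08\,\Psi(\vec w\setminus u)\ge2.08\cdot1.04^{d-1}\,\mc I(\vec w\setminus u)=1.04^d\,\mc I(\vec w).\]
This proves \eqref{eqn:induction} in both cases.
\end{proof}

It remains to establish Lemma~\ref{lem:one-step}. We start with the case of a single line. For $x\in[0,1]$, let
\[\Gamma(x)=\frac{1+2x}{1-x/4}.\]

\begin{lemma}\label{lem:line}
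Let $(f_k)_{k\in\mb Z}$ be a finitely supported probability mass function, and let $P=\sum_kf_k^3$. Then
\[\sum_k\Big(\frac{f_k+f_{k+1}}2\Big)^3\le\frac{P}{\Gamma(P)}.\]
\end{lemma}
\begin{proof}
Let $E=\sum_k(f_k+f_{k+1})(f_k-f_{k+1})^2$. Summing the identity
\[\frac{x^3+y^3}2-\Big(\frac{x+y}2\Big)^3=\frac38(x+y)(x-y)^2\]
over consecutive pairs gives
\begin{equation}\label{eqn:energy}
\sum_k\Big(\frac{f_k+f_{k+1}}2\Big)^3=P-\frac38E.
\end{equation}
To bound $E$ from below, we test against the centered distribution function $G_k=\sum_{j\le k}f_j-\frac12$. Since $f_k=G_k-G_{k-1}$, summation by parts yields
\[P=\sum_kf_k^2(G_k-G_{k-1})=\sum_k(f_k+f_{k+1})(f_k-f_{k+1})\,G_k.\]
Hence, by the Cauchy--Schwarz inequality,
\[P^2\le E\sum_k(f_k+f_{k+1})\,G_k^2.\]
The last sum can be evaluated exactly. We use the identity $(y-x)(x^2+y^2)=\frac23(y^3-x^3)+\frac13(y-x)^3$ and the fact that $G_k$ increases from $-\frac12$ to $\frac12$:
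\begin{align*}
\sum_k(f_k+f_{k+1})\,G_k^2&=\sum_k(G_k-G_{k-1})(G_{k-1}^2+G_k^2)\\
&=\frac23\sum_k(G_k^3-G_{k-1}^3)+\frac13\sum_kf_k^3\\
&=\frac{1+2P}6.
\end{align*}
Thus $E\ge6P^2/(1+2P)$, and the right side of \eqref{eqn:energy} is at most
\[P-\frac{9P^2}{4(1+2P)}=\frac{P(4-P)}{4(1+2P)}=\frac P{\Gamma(P)}.\qedhere\]
\end{proof}

We now sum this estimate over all lines parallel to $u$.

\begin{proof}[Proof of Lemma~\ref{lem:one-step}]
Let $C$ range over the cosets of $\mb Zu$ in $V$ for which $\mu_C=\mb P[X\in C]$ is positive. Identify each $C$ with $\mb Z$, so that adding $u$ becomes adding $1$. Let $P_C\in(0,1]$ be the sum of the cubes of the conditional probabilities of $X$ given $X\in C$, and let $M=\sum_C\mu_C^3$. Then
\[T(X)=\sum_C\mu_C^3P_C\le M\le T(\overline X),\]
where the last inequality holds because every coset of $\mb Qu$ is a union of cosets of $\mb Zu$. In particular, $0<a\le T(X)/M\le1$.

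The function
\[\phi(x)=\frac x{\Gamma(x)}=\frac9{16}-\frac x8-\frac9{16(1+2x)}\]
is concave on $[0,1]$, and $\Gamma$ is increasing there. Adding $\xi u$ to $X$ does not change its coset. So Lemma~\ref{lem:line}, followed by Jensen's inequality with weights $\mu_C^3/M$, gives
\[T(X+\xi u)\le\sum_C\mu_C^3\,\phi(P_C)\le M\,\phi\Big(\frac{T(X)}M\Big)=\frac{T(X)}{\Gamma(T(X)/M)}\le\frac{T(X)}{\Gamma(a)}.\]
It now suffices to check that, for $0\le a\le1$,
\[\Gamma(a)^2\ge(1+1.4a)^3\qquad\text{and}\qquad\Gamma(a)\ge(1+0.58a)^3.\]
For the first inequality, we have the exact expansion
\[(1+2a)^2-(1-a/4)^2(1+1.4a)^3=0.3a+a^2(0.1575-0.0665a)+a^4(1.0045-0.1715a),\]
in which all three terms are nonnegative. For the second, we have
\[(1+2a)-(1-a/4)(1+0.58a)^3=a\big(0.51-0.5742a+0.057188a^2+0.048778a^3\big).\]
The cubic in parentheses is decreasing on $[0,1]$ and equals $0.041766$ at $a=1$, so it is positive on $[0,1]$.
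\end{proof}

\section{Proofs of the applications}\label{sec:applications}
We first verify the standard inequality \eqref{eqn:range-lower}. Zero weights affect neither side, and the inequality is clear for $n=0$. Let $u=w_n\ne0$. Each coset of $\mb Qu$ which meets $\mc R(\vec w\setminus u)$ contains a point of $\mc R(\vec w)\setminus\mc R(\vec w\setminus u)$, obtained by adding $u$ to the last point of $\mc R(\vec w\setminus u)$ on that coset. Hence
\[|\mc R(\vec w)|\ge|\mc R(\vec w\setminus u)|+|\mc R(\vec w/u)|,\]
and \eqref{eqn:range-lower} follows from \eqref{eqn:deletion-contraction} by induction.

For an upper bound on the range, we use Stanley's formula for the number of lattice points in a zonotope. We identify a matrix with its list of columns, and write $W_I$ for the submatrix formed by the columns in $I$.

\begin{lemma}[{\cite[Theorem~2.2]{Stanley}}]\label{lem:stanley}
Let $W\in\mb Z^{d\times n}$. The number of points of $\mb Z^d$ in $\{W\vec x:\vec x\in[0,1]^n\}$ equals $\sum_Im(I)$. Here $I$ ranges over the linearly independent sets of columns, $m(I)$ is the greatest common divisor of the $|I|\times|I|$ minors of $W_I$, and $m(\emptyset)=1$.
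\end{lemma}

\begin{proof}[Proof of Corollary~\ref{cor:subset-sums}]
By the definition of a model, $\rho(\vec w)=\rho(W)$ and $|\mc R(\vec w)|=|\mc R(W)|$. Each independent set $I$ of columns extends to a basis $J$. Laplace expansion along the columns in $I$ shows that $m(I)$ divides the nonzero integer $\det W_J$, so $m(I)\le\Delta(W)$. Every subset sum of the columns is a lattice point of the zonotope. Therefore Lemma~\ref{lem:stanley} and Theorem~\ref{thm:main} give
\[|\mc R(W)|\le\Delta(W)\,\mc I(W)\le\frac{\Delta(W)}{1.04^d}\cdot\rho(W)^{-2}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
The upper bound is Corollary~\ref{cor:subset-sums}. For the lower bound, let $W$ be a unimodular model and let $J$ be a basis of its columns. Since $\det W_J=\pm1$, the matrix $W_J^{-1}W$ is also a unimodular model. We may therefore assume that $W$ contains the identity matrix, so that $WW^{\mathsf T}\succeq\on{Id}$.

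Let $Z=W\vec\xi+U$, where $U$ is uniform on $[0,1)^d$ and independent of $\vec\xi$. The density of $Z$ is at most $\rho(W)$, so its differential entropy is at least $\log(1/\rho(W))$. Its covariance matrix is
\[\frac14WW^{\mathsf T}+\frac1{12}\on{Id}\preceq\frac13WW^{\mathsf T}.\]
As the Gaussian maximizes entropy for a given covariance,
\[\rho(W)^{-2}\le\Big(\frac{2\pi e}3\Big)^d\det(WW^{\mathsf T})\le6^d\det(WW^{\mathsf T}).\]
By the Cauchy--Binet formula and unimodularity, $\det(WW^{\mathsf T})$ is the number of bases among the columns of $W$. This is at most $\mc I(W)$, which is at most $|\mc R(W)|$ by \eqref{eqn:range-lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:orientations}]
Fix a reference orientation, and give an edge directed from $u$ to $v$ the weight $e_v-e_u\in\mb Q^N$. Reversing a set of edges changes the out-degree vector by the sum of their weights. So at most $2^m\rho(\vec w)$ orientations have any prescribed out-degrees. The weights have rank $N-1$, and a set of them is independent exactly when the corresponding edges form a forest. The bound now follows from Theorem~\ref{thm:main}.

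For the statement following the corollary, note that deleting one row of the directed incidence matrix gives a unimodular model $W$ with $N-1$ rows. By Lemma~\ref{lem:stanley} and \eqref{eqn:range-lower}, we have $|\mc R(W)|=\mc I(W)=F(G)$. Proposition~\ref{prop:sharp} then gives $\rho(W)\ge(6^{N-1}F(G))^{-1/2}$, and $\sqrt6<2.5$.
\end{proof}

\end{document}
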